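\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\wild}{\mathbf{w}}
\newcommand{\wt}{\widetilde}
\newcommand{\cH}{\check{H}}
\newcommand{\cpi}{\check{\pi}}
\newcommand{\Hst}{H^{\mathrm{st}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Higher-dimensional Peano continua]{Homotopy types of higher-dimensional\\ Peano continua}
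\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eda classified the one-dimensional Peano continua up to homotopy equivalence. Their analogues in dimension $n\geq 2$ are the locally $(n-1)$-connected continua of dimension at most $n$. In this paper, we classify all such spaces, other than absolute neighborhood retracts, up to weak homotopy equivalence. A complete invariant consists of the $(n-1)$-type and the wild set of the universal cover with its action of the fundamental group. In dimension two, weak homotopy types therefore correspond to pairs formed by a finitely presented group and a principal bundle for that group over a non-empty compactum of dimension at most two. When the wild set has dimension less than $n$, we also give the classification up to homotopy equivalence.
\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional Peano continuum is determined up to homotopy equivalence by its fundamental group. This theorem of Eda \cite{Eda10}, and its planar counterpart \cite{Kent}, raise the problem of classifying Peano continua of higher dimension. The difficulty is already visible in the $n$-dimensional earring $\bbe_n$, where infinite sums of Whitehead products create singular homology in arbitrarily high degrees \cite{BM}. Thus the dimension of a space places no bound on the obstructions to constructing a weak equivalence. Brazas \cite{Br1} developed identities for these infinite sums and used them to compute a subgroup of $\pi_{2n-1}(\bbe_n)$. In this paper, we take up the classification problem itself.

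Let $\mcl_n$ be the class of connected compact metric spaces that have dimension at most $n$ and are locally $(n-1)$-connected ($LC^{n-1}$). Let $\mcc_n$ consist of the $(n-1)$-connected members of $\mcl_n$. The class $\mcl_1$ is the one treated by Eda, and we assume from now on that $n\geq 2$. The class $\mcl_n$ contains $\bbe_n$, the Menger compactum $\mu^n$, and all connected compact $n$-dimensional Menger manifolds.

The \emph{wild set} $\wild(X)$ is the closed set of points $x\in X$ such that every neighborhood of $x$ contains the image of an essential map $S^n\to X$ \cite{BrM}. A space $X\in\mcl_n$ is an absolute neighborhood retract (ANR) exactly when $\wild(X)=\emptyset$. It always has a universal cover $\wt X$, and $\wild(\wt X)$ is the preimage of $\wild(X)$. A \emph{marking} of $X$ is a map $p:X\to K$ to a connected finite complex of dimension at most $n$ that induces isomorphisms on $\pi_q$ for $q<n$. Markings exist, and two spaces can be marked by the same complex exactly when they have the same $(n-1)$-type (Lemma \ref{markings}).

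\begin{theorem}\label{main}
Let $X,Y\in\mcl_n$ with $\wild(X)\neq\emptyset$. Then $X$ and $Y$ have the same weak homotopy type if and only if there are markings $X\to K$ and $Y\to K$ and a $\pi_1(K)$-equivariant homeomorphism $\wild(\wt X)\to\wild(\wt Y)$.
\end{theorem}

\begin{theorem}\label{main2}
Let $X,Y\in\mcl_n$ with $0\leq\dim\wild(X)<n$. Then $X$ and $Y$ are homotopy equivalent if and only if there are markings $p:X\to K$ and $p':Y\to K$ and a homeomorphism $\tau:\wild(X)\to\wild(Y)$ such that $p'\tau\simeq p|_{\wild(X)}$.
\end{theorem}

Up to homotopy, every map from a non-empty compactum of dimension at most $n$ to such a complex $K$ is the restriction of a marking to a wild set (Remark \ref{realize}). This gives the following special cases.

\begin{corollary}\label{cor}
Consider only spaces that are not ANRs.
\begin{enumerate}
\item The weak homotopy types in $\mcl_2$ correspond bijectively to the isomorphism classes of pairs formed by a finitely presented group $\pi$ and a principal $\pi$-bundle over a non-empty compactum of dimension at most $2$.
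\item The weak homotopy types in $\mcc_n$ correspond bijectively to the homeomorphism types of non-empty compacta of dimension at most $n$.
\end{enumerate}
\end{corollary}

Wildness is essential here. Finite $2$-complexes are not classified by their fundamental groups, even when the Euler characteristic is fixed \cite{Metzler}. A single wild point erases all such distinctions.

\begin{example}\label{examples}
By Theorem \ref{main2}, every member of $\mcc_n$ with exactly one wild point is homotopy equivalent to $\bbe_n$.

The spaces $\mu^n$ and $\mu^n\vee S^n$ both have wild set $\mu^n$, so they have the same weak homotopy type. They are not homotopy equivalent: a map $\mu^n\to\mu^n\vee S^n$ that is injective on $\pi_n$ takes wild points to wild points, and so cannot be surjective on $\pi_n$. Hence the dimension hypothesis in Theorem \ref{main2} is needed.

For $n\geq 3$, attach a shrinking sequence of $n$-spheres densely to $S^2$, and another densely along $\partial D^3$ in $S^2\vee D^3$. By the two theorems, the resulting spaces have the same weak homotopy type but different homotopy types.
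\end{example}

The closest earlier work is that of Brazas and Mitra \cite{BrM}. They prove that the homotopy type of $\wild(X)$ is a homotopy invariant, and that its homeomorphism type is one for certain $\pi_n$-shape injective spaces. They also suggest that infinite sums of Whitehead products should prevent a weak equivalence from identifying two wild points. Our proof of necessity in Theorem \ref{main} carries out that suggestion by a rank argument in the spirit of \cite{BM}. In dimension one, the recovery of wild points from algebra is due to Eda and Conner--Eda \cite{Eda02,CE}. The group $\pi_n(\bbe_n)$ was computed by Eda and Kawamura \cite{EK}, and the \v{C}ech homotopy groups of $\bbe_n$ by Brazas \cite{Br2}. Bestvina \cite{Bestvina} showed that compact Menger manifolds are determined by their $(n-1)$-types.

Our main task is to prove sufficiency. As Example \ref{examples} indicates, we cannot expect to do so by writing down a map $X\to Y$. In Section \ref{sec3}, we prove an infinitary form of Hilton's Theorem for $\mcc_n$. In Section \ref{sec4}, we deduce that a homomorphism on $\pi_n$ that respects shrinking sequences of spheres extends uniquely to all higher homotopy groups. This reduces the weak homotopy type of $X$ to $K$ and one module equipped with its convergent sequences. In Section \ref{sec5}, we show that this module depends only on the wild set. Section \ref{sec6} completes the proofs.

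\section{Preliminaries and notation}

A \emph{compactum} is a compact metric space. A countable family of sets is \emph{null} if their diameters tend to $0$. We write $H_*$ for singular homology, $h$ for the Hurewicz homomorphism, and $\cH^*$ and $H^*_c$ for \v{C}ech cohomology and its compactly supported version. A \emph{wedge} is a finite wedge of spheres of dimensions at least $n$. We write $\mu=\mu^n$. This space lies in $\mcc_n$ and contains a copy of every separable metric space of dimension at most $n$ \cite{Bestvina}.

We use the following classical facts from extension theory \cite{Hu,HW}.
\begin{enumerate}
\item[(E1)] Let $T$ be an $LC^{n-1}$ metric space, and let $A$ be closed in a compactum $Z$ with $\dim(Z\setminus A)\leq n$. Every map $A\to T$ extends to a neighborhood of $A$, and to $Z$ if $T$ is $(n-1)$-connected. Every neighborhood $U$ of a point of $T$ contains a neighborhood $U'$, independent of $(Z,A)$, such that every map $A\to U'$ extends to a map $Z\to U$.
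\item[(E2)] If $A\neq\emptyset$ is closed in a compactum $Z$ of dimension at most $n$, there is a map $\kappa:Z\to A\cup P$ that is the identity on $A$. Here $A\cup P$ is a compactum, and the complement $P$ of $A$ is a locally finite polyhedron of dimension at most $n$ whose simplices form a null family. If $Z\setminus A$ is an ANR, we may assume that there is a map $\lambda:A\cup P\to Z$ with $\lambda\kappa\simeq id$ rel $A$.
\item[(E3)] If $X\in\mcl_n$, there are maps $X\to P\to X$, with $P$ a finite polyhedron of dimension at most $n$, whose composition is arbitrarily close to the identity. Two sufficiently close maps from such a polyhedron to $X$ are homotopic on the $(n-1)$-skeleton of a fine triangulation. The resulting \emph{difference spheres} $\partial(\sigma\times I)\to X$, one for each $n$-simplex $\sigma$, can be taken uniformly small as the distance between the maps tends to $0$.
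\item[(E4)] Let $Z$ be a compactum of dimension at most $n$, and $V$ a wedge of $n$-spheres. Then $[Z,V]=\Hom(H^n(V),\cH^n(Z))$, and maps from closed subsets of $Z$ to $V$ extend over $Z$.
\end{enumerate}
We also use Specker's Theorem \cite{Specker}: every homomorphism $\bbz^{\bbn}\to\bbz$ is a finite linear combination of coordinates. In particular, a homomorphism from $\bbz^\bbn$ to a product of copies of $\bbz$ is determined by its values on the unit vectors.

\subsection{Small homotopy classes}

Let $X\in\mcl_n$ and $\pi=\pi_1(X)$. Fix a proper $\pi$-invariant metric on $\wt X$ and an embedding $\iota:\wt X\to\mu$. By (E1), for each neighborhood $U$ of a point $x\in\wt X$ there are a compact neighborhood $A$ of $x$ and a map $r:\mu\to U$ such that $r\iota$ is the identity on $A$. We call $r$ a \emph{local retraction}. A sphere in $A$ that is inessential in $\wt X$ is then inessential in $U$. Hence $X\setminus\wild(X)$ is $LC^n$ and, having dimension at most $n$, is an ANR.

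Similarly, for $E\in\mcc_n$ and each closed $A\subseteq E$, we fix a map $r_A:E\to E$ that is the identity on $A$, in such a way that $\diam r_A(E)\to 0$ as $\diam A\to 0$.

Since $\wt X$ is simply connected, we regard elements of $\pi_m(\wt X)$ as free homotopy classes. A class is \emph{carried by} $A$ if it has a representative in $A$, and is \emph{$\epsilon$-small} if it is carried by a set of diameter less than $\epsilon$. A family of classes is \emph{null} if it has a null family of carriers. We write $a_k\to x$ if every neighborhood of $x$ carries all but finitely many $a_k$. By (E4), elements $u\in H^n_c(\wt X)$ are represented by maps $\wt X\to S^n$ that are constant outside a compact set. For $a\in\pi_n(\wt X)$, we write $u(a)$ for the degree of the composition.

\begin{lemma}\label{sums}
Let $U\subseteq\wt X$ be open and connected, and let $f_j:S^m\to U$ be maps whose images form a null family in a compact subset of $U$. There is a map $f:S^m\to U$ such that $F_\#[f]=\sum_jF_\#[f_j]$ for every map $F$ from $\wt X$ to a simply connected polyhedron.
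\end{lemma}

\begin{proof}
Choose a path in $U$ whose image contains the compact set. Reparameterize it to rest at the basepoint of $f_j$ during an interval $I_j$, with these intervals disjoint. Composing with a height function gives an inessential map $S^m\to U$ that is constant on disjoint bands. Insert $f_j$ in a ball inside the $j$-th band. The maps obtained after finitely many insertions represent the partial sums, and they converge uniformly to the required $f$.
\end{proof}

\begin{lemma}\label{homology}
If $U\subseteq\wt X$ is open and $m\geq n$, then $\iota_*:H_m(U)\to H_m(\mu)$ is injective. If $m>n$, then $H_m(\wt X)$ is generated by the homology of the members of any open cover.
\end{lemma}

\begin{proof}
Suppose a cycle in a compact set $A\subseteq U$ bounds in $\mu$, and take $\kappa:\mu\to A\cup P$ from (E2). By (E1), the inclusion $A\to U$ extends over $A\cup P'$ for a subcomplex $P'$ containing all but finitely many simplices. The cycle bounds in $A\cup P$, which is obtained from $A\cup P'$ by attaching finitely many cells of dimension at most $n$. So it bounds in $A\cup P'$, and hence in $U$.

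It follows that inclusions of open sets are injective on $H_m$ for $m\geq n$. The Mayer--Vietoris boundary maps therefore vanish on $H_m$ for $m>n$, which gives the second statement.
\end{proof}

The next proof is an infinite concatenation of homotopies of the kind used in \cite{EK,Br1}.

\begin{lemma}\label{telescope}
Let $E\in\mcc_n$ and let $N\leq\pi_m(E)$ be invariant under all self-maps of $E$. If $N$ is generated by its $\epsilon$-small elements for every $\epsilon>0$, then $N=0$.
\end{lemma}

\begin{proof}
Let $f:S^m\to E$ represent an element of $N$, let $A$ be its image, and let $\epsilon>0$. Writing $[f]$ as a sum of small elements of $N$, we extend $f$ over $D^{m+1}$ with finitely many small round holes removed. Compose the extension with $r_A$. The result still extends $f$ and has image in $r_A(E)$. Since $r_A$ is uniformly continuous, we can arrange that the boundary of each hole represents an element of $N$ and has image of diameter less than $\epsilon$.

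Repeat this inside each hole, and so on. Choose the radii of the holes to tend to $0$, and choose the successive values of $\epsilon$ so that each piece added at stage $k\geq2$ has image of diameter less than $2^{-k}$. We obtain a map on a dense subset of $D^{m+1}$ whose oscillation on the holes of stage $k$ tends to $0$ with $k$. It extends to a null-homotopy of $f$.
\end{proof}

\subsection{Markings and frames}

\begin{lemma}\label{markings}
Every $X\in\mcl_n$ has the $(n-1)$-type of a finite complex of dimension at most $n$. For any such complex $K$ and any equivalence between the $(n-1)$-types of $X$ and $K$, there is a marking $X\to K$ inducing the same isomorphism on $\pi_1$.
\end{lemma}

\begin{proof}
The first statement is known \cite[\S4.1]{Chig}. For the second, take $X\to P\to X$ as in (E3), inducing the identity on $\pi_q$ for $q<n$. Since $\dim P\leq n$, the resulting map from $P$ to the $(n-1)$-st Postnikov section of $K$ lifts to $K$. Compose this lift with $X\to P$.
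\end{proof}

A marking $p:X\to K$ is \emph{split} if it is surjective on $\pi_n$. It is then $n$-connected, so there is a map $s:K\to X$ with $ps\simeq id$. Choose equivariant lifts with $\wt p\,\wt s\simeq id$, and put
\[f_0=\wt s\,\wt p,\qquad G_X=\ker\big(\wt p_\#:\pi_n(\wt X)\to\pi_n(\wt K)\big).\]
The module $G_X$ contains all sufficiently small classes. Treating $s$ as an inclusion, the relative Hurewicz Theorem gives $G_X\cong H_n(\wt X,\wt K)$. For $g\in\pi$ and $v:\wt X\to S^n$, we write $gv=v\circ g^{-1}$.

\begin{lemma}\label{frames}
Given a split marking, there are a null family of compact sets $B_j$ inside a compact subset of $\wt X$, classes $e_j\in G_X$ carried by $B_j$, and maps $v_j:\wt X\to S^n$ constant outside $B_j$, such that
\begin{equation}\label{frame}
u-f_0^*u=\sum_{g,j}u(ge_j)\,gv_j\qquad\text{for all }u\in H^n_c(\wt X).
\end{equation}
Moreover, for each compact $C\subseteq \wt X$ there is a compact $C'$ such that $f_0$ and the inclusion induce the same map $\cH^q(C')\to\cH^q(C)$ for $q<n$.
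\end{lemma}

We call $(B_j,e_j,v_j)$ a \emph{frame}. The sum is finite because $u$ has compact support and vanishes on small spheres.

\begin{proof}
We use equivariant lifts of maps and homotopies throughout. By (E3), choose maps $f_k=s_kp_k:\wt X\to\wt P_k\to\wt X$, $k\geq 1$, close to the identity and converging to it so quickly that $f_{k-1}f_k\simeq f_{k-1}$ by a small homotopy. This is possible because $f_{k-1}$ factors through a polyhedron.

The maps $s_k$ and $f_{k-1}s_k$ are homotopic on the $(n-1)$-skeleton of $\wt P_k$. For $k=1$ this holds because $p$ is $n$-connected, and for $k>1$ it holds by (E3). Choose one $n$-simplex $\sigma$ in each orbit. Let $e_\sigma$ be its difference sphere, let $v_\sigma$ be $p_k$ followed by the collapse onto $\sigma/\partial\sigma$, and let $B_\sigma$ be the union of $p_k^{-1}(\sigma)$ and the image of $e_\sigma$. Over all $k$, these sets can be taken to form a null family in a compact set. The difference cochain formula, pulled back by $p_k$, reads
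\[f_k^*u-f_{k-1}^*u=\sum_{g,\sigma}u(ge_\sigma)\,gv_\sigma.\]
Since $f_k^*u=u$ for large $k$, summing over $k$ gives \eqref{frame}. In degrees $q<n$ there is no difference term, and all the homotopies move points a bounded distance. This gives the last statement.

Finally, $f_0^*$ is idempotent, so \eqref{frame} remains true when $e_\sigma$ is replaced by $e_\sigma-f_{0\#}e_\sigma\in G_X$. This changes only finitely many $e_\sigma$, and we enlarge their sets $B_\sigma$.
\end{proof}

\section{Infinite sums and Hilton's Theorem}\label{sec3}

In this section, $E,E'\in\mcc_n$. Marking $E$ by a point, we obtain a frame with $u=\sum_ju(e_j)v_j$ for all $u\in\cH^n(E)$. In particular, $\cH^n(E)$ is a countable free abelian group.

An \emph{operation} is an element $\eta\in\pi_m(S^{q_1}\vee\dots\vee S^{q_r})$ with all $q_i\geq n$. By composition, it assigns a class $\eta(b_1,\dots,b_r)$ of degree $m$ to classes $b_i$ of degrees $q_i$. A class is \emph{decomposable} if it has this form with all $q_i<m$. The decomposable classes form a subgroup $D_m=D_m(E)$ of $\pi_m(E)$, and $D_n=0$.

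\subsection{Cutting \v{C}ech classes}

Let $\cpi_m(E)$ be the group of rules $\xi$ that assign an element $\xi(f)\in\pi_m(V)$ to each homotopy class $f:E\to V$, where $V$ is a wedge of $n$-spheres, naturally in $V$. We give it the topology of pointwise convergence. There is a homomorphism
\[\Psi:\pi_m(E)\to\cpi_m(E),\qquad \Psi(a)(f)=f_\#a.\]
It commutes with operations. By Lemma \ref{sums}, if $\{a_t\}$ is a null family, then $\sum_t\Psi(a_t)$ converges and lies in the image of $\Psi$. By (E4), every homomorphism $\theta:\cH^n(E')\to\cH^n(E)$ induces a continuous homomorphism $\theta_*:\cpi_m(E)\to\cpi_m(E')$ that commutes with operations. This holds whether or not $\theta$ comes from a map.

We say that $\xi$ is \emph{supported in} a closed set $A$ if $\xi(f)$ depends only on the homotopy class of $f|_A$. This property is preserved by operations and limits, and it holds for $\Psi(a)$ if $a$ is carried by $A$. We use two observations repeatedly.
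\begin{enumerate}
\item[(S1)] If $\Psi(a)$ is supported in $A$, then $\Psi(r_{A\#}a)=\Psi(a)$.
\item[(S2)] An element supported in each of two disjoint closed sets is zero. Indeed, by (E4), any $f$ can be made constant on one set without being changed on the other.
\end{enumerate}

\begin{definition}
A homomorphism $\theta:\cH^n(E')\to\cH^n(E)$ is \emph{local} if each $x\in E$ admits a point $y\in E'$ with the following property. For every closed neighborhood $B$ of $y$, there is a closed neighborhood $A$ of $x$ such that $u|_B=0$ implies $\theta(u)|_A=0$.
\end{definition}

In this situation, $\theta_*$ takes elements supported in $A$ to elements supported in $B$. By compactness, it takes small supports to small supports uniformly. Compositions of local homomorphisms are local.

\begin{lemma}\label{cutting}
For each $\epsilon>0$, there are closed sets $A_1,\dots,A_t$ of diameter less than $\epsilon$ and endomorphisms $T_1,\dots,T_t$ of $\cpi_m(E)$, each an integer combination of maps $\theta_*$ with $\theta$ local, such that:
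\begin{enumerate}
\item $T_i\xi$ is supported in $A_i$ for every $\xi$;
\item if $\xi$ is supported in $A$, then all $T_i\xi$ are supported in a closed set $A'\supseteq A$, where $\diam A'\to0$ as $\diam A\to 0$;
\item $\sum_iT_i\xi=\xi$ if $\xi$ is supported in a set of sufficiently small diameter.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $E$ by open sets $U_1,\dots,U_t$ of diameter less than $\epsilon$, with closures $A_i$. Put
\[\chi_i(u)=\sum_{B_j\subseteq U_i}u(e_j)v_j.\]
For a closed set $A$, let $A^*$ be the closure of the union of $A$ and all $B_j$ with $v_j|_A\neq0$ in $\cH^n(A)$. Such a $B_j$ meets $A$, and any finitely many $v_j$ vanish on all sufficiently small sets. So $\diam A^*\to0$ as $\diam A\to0$.

If $u|_{A^*}=0$, then $\chi_i(u)|_A=0$. Hence $\chi_i$ is local, and $\chi_{i*}$ takes elements supported in $A$ to elements supported in $A^*$. If $A^*\subseteq U_i$, then $\chi_i(u)|_A=u|_A$, so $\chi_{i*}$ fixes the elements supported in $A$. Also, every value of $\chi_{i*}$ is supported in $A_i$.

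Define $T_i=\chi_{i*}(1-\chi_{i-1*})\cdots(1-\chi_{1*})$, and obtain $A'$ from $A$ by applying $*$ a total of $t$ times. Then (1) and (2) hold, and
\[1-\sum_iT_i=(1-\chi_{t*})\cdots(1-\chi_{1*}).\]
If $A$ is small enough, then $A'$ lies in some $U_i$, and the $i$-th factor annihilates the output of the preceding ones. This proves (3).
\end{proof}

\subsection{A lemma on finite wedges}

Let $\ell$ be a prime or $0$, let $k_\ell$ be the prime field of characteristic $\ell$, and put $\bbz_{(0)}=\bbq$. For a wedge $V$, let $\rho_\ell:\pi_q(V)\to H_{q-1}(\Omega V;k_\ell)$ be the Hurewicz map of the loop space. Hilton's Theorem \cite{Hilton} decomposes $\Omega V$ as a weak product of loop spaces of spheres, indexed by basic Whitehead products $w$. Thus each element of $\pi_m(V)$ is uniquely a sum $\sum_w w\circ\eta_w$. If $\rho_\ell$ annihilates this element, then it annihilates every $\eta_w$.

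\begin{lemma}\label{pbw}
Let $f:V'\to V$ be a map of wedges. Suppose that every $x\in\pi_*(V')$ with $\rho_\ell f_\#x=0$ has zero image in $H_*(V';k_\ell)$. Then $\Omega f$ is injective on homology with coefficients in $k_\ell$, and $f_\#\otimes\bbz_{(\ell)}$ is split injective.
\end{lemma}

\begin{proof}
We use the usual Poincar\'e--Birkhoff--Witt argument, and omit $\ell$ from $k_\ell$ and $\rho_\ell$. Call $d$ \emph{special} if $\rho$ is non-zero on $\pi_{2d+1}(S^{d+1})$. The integral homology of $\Omega S^{d+1}$ is torsion-free. So, by Serre's finiteness theorem, special degrees are odd, and $\rho$ vanishes on $\pi_q(S^{d+1})$ for $q\neq d+1,2d+1$.

The algebra $H_*(\Omega V;k)$ is a tensor algebra with one primitive generator for each sphere. Let $\Lambda(V)$ be the span of the image of $\rho$. It is closed under graded commutators, and under squaring in special degrees. Given an ordered homogeneous basis of $\Lambda(V)$, call an ordered monomial \emph{admissible} if no basis element of special degree is repeated. By the closure properties, the admissible monomials span $H_*(\Omega V;k)$. Each Hilton factor $\Omega S^{d+1}$ contributes to $\Lambda(V)$ one basis element of degree $d$, and one of degree $2d$ if $d$ is special. Since $(1-t)^{-1}=(1+t)(1-t^2)^{-1}$, comparison of Poincar\'e series shows that the admissible monomials are a basis.

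Choose the basis of $\Lambda(V)$ in the image of $\rho$. An element of degree $d$ then gives a map $\Omega S^{d+1}\to\Omega V$, which we restrict to $S^d$ when $d$ is special. The ordered product of these maps, defined on the weak product of their domains, is a $k$-homology equivalence between simple spaces of finite type. It is therefore an isomorphism on $\pi_*\otimes\bbz_{(\ell)}$.

The image $B$ of $(\Omega f)_*$ is a Hopf subalgebra, so $H_*(\Omega V;k)$ is a free $B$-module \cite[\S4]{MM}. The standard resolution of $k$ over a tensor algebra is then a free resolution of length one over $B$. Hence $B$ is a tensor algebra on any minimal generating set.

We claim that the images of the generators of $H_*(\Omega V';k)$ form such a set. Otherwise, there is a combination $x$ of the $q$-spheres of $V'$, non-zero in $H_q(V';k)$, such that $\rho f_\#x$ lies in the image $B''$ of $H_*(\Omega V'';k)$. Here $V''$ consists of the spheres of dimension less than $q$. The algebra $B''$ is spanned by the admissible monomials in a basis of the image $\Lambda''$ of $\Lambda(V'')$. Therefore $B''\cap\Lambda(V)=\Lambda''$. After clearing denominators if $\ell=0$, we find $x''\in\pi_q(V'')$ with $\rho f_\#(x-x'')=0$, contrary to the hypothesis.

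Thus $(\Omega f)_*$ is injective. Extend the image of a basis of $\Lambda(V')$ to a basis of $\Lambda(V)$. In the resulting product decompositions, $\Omega f$ is the inclusion of a subproduct, which proves the last statement.
\end{proof}

\subsection{Homotopy groups of highly connected spaces}

Call $a\in\pi_m(E)$ \emph{$\ell$-null} if $\rho_\ell f_\#a=0$ for every map $f$ from $E$ to a wedge of $n$-spheres.

\begin{theorem}\label{hilton}
For all $E,E'\in\mcc_n$ and $m\geq n$, the following hold.
\begin{enumerate}
\item[(a)] The map $h:\pi_m(E)\to H_m(E)$ is surjective with kernel $D_m$. If $m>n$ and $\epsilon>0$, then $\pi_m(E)$ is generated by $D_m$ and the $\epsilon$-small classes.
\item[(b)] Let $V$ be a wedge of spheres of dimensions less than $m$. If $\beta:V\to E$ annihilates $\eta\in\pi_m(V)$, then $\beta$ factors up to homotopy through a map $V\to V'$ that annihilates $\eta$, where $V'$ is another such wedge.
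\item[(c)] If $\theta:\cH^n(E')\to\cH^n(E)$ is local, then $\theta_*\Psi(\pi_m(E))\subseteq\Psi(\pi_m(E'))$.
\item[(d)] $\Psi$ is injective. For $m=n$, it is an isomorphism onto $\Hom(\cH^n(E),\bbz)$.
\item[(e)] If $a\in\pi_m(E)$ is $\ell$-null, then $h(a)\in\ell H_m(E)$.
\item[(f)] $H_m(E)$ is torsion-free.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $m$, for all spaces at once.

Let $m=n$. Parts (a) and (b) are clear. Each $\xi\in\cpi_n(E)=\Hom(\cH^n(E),\bbz)$ equals $\sum_j\xi(v_j)\Psi(e_j)$, so $\Psi$ is surjective and (c) holds. If $\Psi(a)=0$, then $a$ has zero homology class in each polyhedron $P$ of (E3). The composition $E\to P\to E$ therefore annihilates $a$, and so $a$ is a sum of arbitrarily small difference spheres. With this observation, Step 4 below proves (d). Parts (e) and (f) follow from (d).

Now let $m>n$.

\emph{Step 1: a homology section.} We construct a simply connected CW-complex $L$ and a map $L\to E$ that is an isomorphism on $H_q$ for $q<m$, with $H_q(L)=0$ for $q\geq m$. Moreover, every compact subset of $L$ will lie in a subcomplex homotopy equivalent to a wedge of spheres of dimensions less than $m$.

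Begin with a point, and treat $q=n,\dots,m-1$ in turn. Choose a free resolution $0\to R\to F\to H_q(E)\to0$. By (a), we can wedge on $q$-spheres that realize a basis of $F$. The map to $E$ is then $q$-connected, so by the relative Hurewicz Theorem it extends over $(q+1)$-cells that realize a basis of $R$. By (f), any finitely many basis elements of $R$ are part of a basis of any finitely generated subgroup of $F$ containing them. Thus finitely many of the new cells cancel against $q$-spheres in any sufficiently large wedge containing their attaching maps. This preserves the last property of $L$.

\emph{Step 2: decomposable classes.} For each $\ell$, choose spheres in $L$ that represent a basis of the reduced homology with coefficients in $k_\ell$. They define a $k_\ell$-homology equivalence $V_\ell\to L$ from a possibly infinite one-point union of spheres. The groups $\pi_*(L,V_\ell)$ are torsion if $\ell=0$, and uniquely $\ell$-divisible otherwise \cite[Ch.~V]{BK}.

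Let $V'\subseteq V_\ell$ be a finite subwedge. By (e) in lower degrees, a class of $V'$ with $\ell$-null image in $E$ is zero in $H_*(V';k_\ell)$. The spaces $\pi_q(V')\otimes k_\ell$ are finite-dimensional, and any finitely many maps from $E$ to wedges of $n$-spheres factor through a single one. Hence some composition $V'\to E\to V$ satisfies the hypothesis of Lemma \ref{pbw}. For $x\in\pi_*(V_\ell)$ with image $\bar x\in\pi_*(E)$, we conclude:
\begin{enumerate}
\item[(i)] if $\Psi(\bar x)=0$, then $x$ vanishes after tensoring with $\bbz_{(\ell)}$;
\item[(ii)] if $\ell\neq0$ and $\bar x$ is divisible by $\ell$, then so is $x$;
\item[(iii)] if $\bar x$ is $\ell$-null, then $\rho_\ell x=0$.
\end{enumerate}

The kernel of $\pi_*(L)\to\cpi_*(E)$ is torsion, by (i) for $\ell=0$. An element of prime order $\ell$ in $\pi_*(L)$ comes from $V_\ell$, and so is not in this kernel, again by (i). Hence $\pi_*(L)\to\cpi_*(E)$ is injective in all degrees. Since $\pi_m(E,L)\cong H_m(E)$, we obtain an exact sequence
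\[0\to\pi_m(L)\to\pi_m(E)\to H_m(E)\to0.\]
Together with Step 1, this proves (b) and the first statement of (a). It also shows that $D_m\cong\pi_m(L)$ and that $\Psi$ is injective on $D_m$.

We record two more consequences. For a prime $\ell$, the cokernel of $\pi_m(V_\ell)\to\pi_m(L)$ is the kernel of $\pi_m(L,V_\ell)\to\pi_{m-1}(V_\ell)$. The image of the latter map has no $\ell$-torsion, by (i), so this cokernel is $\ell$-divisible. Each $\gamma\in D_m$ therefore has the form $\bar x+\ell\gamma'$ with $x\in\pi_m(V_\ell)$ and $\gamma'\in D_m$. By (ii),
\begin{equation}\label{pure}
D_m\cap\ell\pi_m(E)=\ell D_m.
\end{equation}
By (iii) and Hilton's Theorem, each $\ell$-null element of $D_m$ is a finite sum of terms
\begin{equation}\label{terms}
b\circ\eta,\qquad b\in\pi_q(E),\quad\eta\in\pi_m(S^q),\quad\rho_\ell\eta=0,\quad n\leq q\leq m.
\end{equation}
This also holds for $\ell=0$. In that case the element is torsion, by (iii) and the Cartan--Serre Theorem. By (i), its primary components come from torsion classes in the spaces $V_{\ell'}$ with $\ell'$ prime, and $\rho_0$ annihilates torsion classes.

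\emph{Step 3: proof of (a) and (c).} By Lemma \ref{homology}, $H_m(E)$ is generated by classes $c$ of cycles in small compact sets $A$. If $c=h(z)$, then also $c=h(r_{A\#}z)$. This completes (a).

Let $a\in\pi_m(E)$. Write it as a decomposable class plus finitely many small classes $z$. Decompose each $z$ again, and apply $r_{A\#}$ to its decomposition, where $A$ is a small closed carrier of $z$. Continuing in this way gives $\Psi(a)=\sum_t\Psi(\gamma_t)$ for a null family $\gamma_t\in D_m$. By (c) in lower degrees, $\theta_*\Psi(D_m(E))\subseteq\Psi(D_m(E'))$. Since $\theta$ is local, (S1) shows that the elements $\theta_*\Psi(\gamma_t)$ are the images of a null family in $\pi_m(E')$. Their sum $\theta_*\Psi(a)$ therefore lies in the image of $\Psi$.

\emph{Step 4: proof of (d).} Let $\Psi(a)=0$, and take $T_i$ from Lemma \ref{cutting} for a small $\epsilon$. Write $a=\gamma+\sum_kz_k$ with $\gamma\in D_m$. Take the $z_k$ so small that part (3) of that lemma applies to them, and that the sets $A'_k$ given by part (2) have diameter less than $\epsilon$.

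By (c) and (S1), there are classes $\gamma_i\in D_m$ and $z_{ik}\in\pi_m(E)$, carried by $r_{A_i}(E)$, with
\[\Psi(\gamma_i)=T_i\Psi(\gamma),\qquad\Psi(z_{ik})=T_i\Psi(z_k).\]
By (S2), we may take $z_{ik}=0$ unless $A_i$ meets $A'_k$. The classes $\gamma_i+\sum_kz_{ik}$ and $z_k-\sum_iz_{ik}$ lie in $\ker\Psi$. Each is a sum of classes carried by one small closed set $A$. It is therefore fixed by $r_{A\#}$, and is arbitrarily small when $\epsilon$ is small enough.

Subtracting all these classes from $a$ leaves $\gamma-\sum_i\gamma_i$, which lies in $D_m\cap\ker\Psi=0$. Lemma \ref{telescope} now gives $\ker\Psi=0$.

\emph{Step 5: proof of (e) and (f).} We regard $\Psi$ as an inclusion. The $T_i$ preserve $\pi_m(E)$, $D_m$, and the $\ell$-null classes. By (a) and Lemma \ref{cutting}(3),
\begin{equation}\label{remainder}
a-\sum_iT_ia\in D_m\qquad\text{for all }a\in\pi_m(E).
\end{equation}
Thus an $\ell$-null class is a finite sum of terms \eqref{terms} and small $\ell$-null classes. Iterating as in Step 3, it is a series $\sum_tb_t\circ\eta_t$ of terms \eqref{terms} in which $\{b_t\}$ is a null family. Let $\Sigma_q$ be the group of sums of such series with all $b_t$ of degree at least $q$. Clearly $\Sigma_m\subseteq\ell\pi_m(E)$. For (e), it suffices to show that $\Sigma_q\subseteq D_m+\Sigma_{q+1}$ when $q<m$.

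Composition is additive in $\eta$, and $\ker\rho_\ell\leq\pi_m(S^q)$ is finitely generated. So we need only consider a series $\sum_tb_t\circ\eta$ with $\eta\in\pi_m(S^q)$ fixed. Choose successively finer finite partitions of the index set, beginning with the trivial one, so that every index eventually forms a block by itself. Arrange that at level $k\geq1$, the $b_t$ in any block with more than one element are carried by a common set of diameter less than $1/k$.

For a block $S$, put $b_S=\sum_{t\in S}b_t$, and let $S'$ range over its blocks at the next level. By Hilton's Theorem, $b_S\circ\eta-\sum_{S'}b_{S'}\circ\eta$ is a finite sum of terms $w\circ\eta_w$. Here $w$ is a Whitehead product of length at least two in the $b_{S'}$, and $\rho_\ell\eta_w=0$. Over all blocks, these products form a null family by (S1). Summing the identities over all levels gives
\[\Big(\sum_tb_t\Big)\circ\eta-\sum_tb_t\circ\eta\in\Sigma_{q+1}.\]
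The first term is decomposable, so (e) follows.

Finally, suppose $\ell h(a)=0$ for a prime $\ell$. By \eqref{pure}, $\ell(a-\gamma)=0$ for some $\gamma\in D_m$. Then $a-\gamma$ is $0$-null, so $h(a)=0$ by (e). This proves (f).
\end{proof}

From now on, we regard $\pi_m(E)$ as a subgroup of $\cpi_m(E)$.

\section{Spatial homomorphisms and weak equivalences}\label{sec4}

We borrow the word ``spatial'' from \cite{Eda02}.

\begin{definition}
Let $X,Y\in\mcl_n$. A homomorphism $\phi$ from a subgroup of $\pi_m(\wt X)$ to $\pi_m(\wt Y)$ is \emph{spatial} if for each $x\in\wt X$ there is a $y\in\wt Y$ such that $a_k\to x$ implies $\phi(a_k)\to y$. A \emph{spatial morphism} $\pi_*(\wt X)\to\pi_*(\wt Y)$ is a family of spatial homomorphisms, one in each degree $m\geq n$, that commutes with all operations.
\end{definition}

\begin{theorem}\label{extension}
If $E\in\mcc_n$ and $Y\in\mcl_n$, then every spatial homomorphism $\phi:\pi_n(E)\to\pi_n(\wt Y)$ extends uniquely to a spatial morphism $\phi_*:\pi_*(E)\to\pi_*(\wt Y)$.
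\end{theorem}

\begin{proof}
\emph{Uniqueness.} The argument also applies to morphisms defined only up to some degree. Suppose two extensions $\Phi,\Phi'$ agree below degree $m>n$. Then they agree on $D_m$. By Theorem \ref{hilton}(a), each class $\iota_\#(\Phi a-\Phi'a)$ is a finite sum of arbitrarily small classes of $\mu$. It is therefore annihilated by $\Psi$, and so $\iota_\#\Phi=\iota_\#\Phi'$.

Now suppose $z_k\to x$, with $\Phi z_k\to y$ and $\Phi'z_k\to y'$. If $y=y'$, a local retraction shows that $\Phi z_k=\Phi'z_k$ for large $k$. If $y\neq y'$, then $\iota_\#\Phi z_k=0$ for large $k$ by (S2), and local retractions give $\Phi z_k=0=\Phi'z_k$. By compactness, $\Phi$ and $\Phi'$ agree on all sufficiently small classes. Hence they agree on $\pi_m(E)$.

\emph{Existence when $Y\in\mcc_n$.} By Specker's Theorem, $\phi$ is dual to a homomorphism $\theta:\cH^n(Y)\to\cH^n(E)$. Given $x$, the corresponding point $y$, and a closed neighborhood $B$ of $y$, choose a closed neighborhood $A$ of $x$ such that every value of $\phi r_{A\#}$ is carried by $B$. If $u|_B=0$, then $r_A^*\theta(u)=0$, and so $\theta(u)|_A=0$. Thus $\theta$ is local. By Theorem \ref{hilton}(c),(d) and (S1), $\theta_*$ is the required spatial morphism.

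\emph{Existence in general.} Given $x$, let $r$ be a local retraction at the corresponding point $y$. The spatial morphism $r_\#(\iota_\#\phi)_*$ agrees with $\phi$ on the classes of degree $n$ carried by some neighborhood of $x$. We can therefore choose the sets $A_i$ of Lemma \ref{cutting}, open sets $O_i\supseteq r_{A_i}(E)$, and spatial morphisms $\Phi_i$ that agree with $\phi$ on the classes of degree $n$ carried by $O_i$.

Suppose $\phi_*$ has been defined below degree $m$. Define it on $D_m$ by
\[\phi_*\,\eta(b_1,\dots,b_r)=\eta(\phi_*b_1,\dots,\phi_*b_r).\]
This is a well-defined homomorphism by Theorem \ref{hilton}(b). Uniqueness in lower degrees gives $\phi_*r_{A_i\#}=\Phi_ir_{A_i\#}$ on $D_m$. Using \eqref{remainder}, we may now define a homomorphism on $\pi_m(E)$ by
\[a\longmapsto\phi_*\Big(a-\sum_iT_ia\Big)+\sum_i\Phi_i(T_ia).\]
Since $r_{A_i\#}T_i=T_i$, this extends $\phi_*|_{D_m}$. It commutes with operations, because an operation of degree $m$ is the sum of a linear combination of its arguments of degree $m$ and an operation on its arguments of lower degree.

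To see that it is spatial, let $a_k\to x$. For large $k$, we have $a_k=\sum_iT_ia_k$, and $T_ia_k=0$ unless $x\in A_i$. Also $T_ia_k\to x$. Choose a closed neighborhood $A$ of $x$ with $r_A(E)\subseteq O_i$ whenever $x\in A_i$. For these $i$, the morphisms $\Phi_ir_{A\#}$ coincide by uniqueness. So for large $k$, the image of $a_k$ is $\Phi_i(a_k)$ for any one such $i$.
\end{proof}

Let $X\in\mcl_n$ have a split marking. By Lemma \ref{homology} and Theorem \ref{hilton}(d), an element $a\in G_X$ is determined by the integers $u(a)$, $u\in H^n_c(\wt X)$. By Lemma \ref{sums}, a null family in $G_X$ with carriers in a compact set therefore has a well-defined sum. This sum is carried by any connected open set containing that compact set. Equation \eqref{frame} gives
\begin{equation}\label{expand}
a=\sum_{g,j}(gv_j)(a)\,ge_j\qquad\text{for all }a\in G_X.
\end{equation}

\begin{theorem}\label{compare}
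Let $X\to K$ and $Y\to K$ be split markings. Suppose there is an equivariant isomorphism $\phi:G_X\to G_Y$ such that $\phi$ and $\phi^{-1}$ are spatial. Then $X$ and $Y$ have the same weak homotopy type.
\end{theorem}

\begin{proof}
A \emph{chart} is a spatial homomorphism $\alpha:\pi_n(E)\to G_X$ with $E\in\mcc_n$. Let $\Pi_*(X)\subseteq\pi_*(\wt X)$ be the union of the images of the extensions $\alpha_*$ of all charts.

For a compact set $C\subseteq\wt X$, consider the pairs $(g,j)$ such that $gB_j$ meets $C$. By (E4), choose $v_{gj}:\mu\to S^n$ such that $v_{gj}\iota=gv_j$ on $C$ and $v_{gj}$ is constant outside a neighborhood of $\iota(gB_j)$. Take these neighborhoods to form a null family. Define
\[\alpha_C:\pi_n(\mu)\to G_X,\qquad\alpha_C(b)=\sum_{g,j}v_{gj}(b)\,ge_j.\]
If $b_k\to z$, then the indices with $v_{gj}(b_k)\neq0$ eventually avoid any given finite set, and their sets $\iota(gB_j)$ converge to $z$. So $\alpha_C(b_k)\to\iota^{-1}(z)$ if $z\in\iota(C)$, and otherwise $\alpha_C(b_k)$ is eventually zero. Thus $\alpha_C$ is a chart. By \eqref{expand}, $\alpha_C\iota_\#$ fixes the elements of $G_X$ carried by $C$. In particular, $\Pi_n(X)=G_X$.

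For $E\in\mcc_n$ and $\epsilon>0$, equation \eqref{expand} shows that $\pi_n(E)$ is generated by the $\epsilon$-small classes and finitely many others. The image of a chart $\alpha$ is therefore generated by classes carried by one compact set. Hence $\alpha=\alpha_C\iota_\#\alpha$ for all large $C$. By uniqueness in Theorem \ref{extension}, if $a=\alpha_*b$, then
\begin{equation}\label{charts}
a=(\alpha_C)_*\iota_\#a\quad\text{and}\quad(\phi\alpha)_*b=(\phi\alpha_C)_*\iota_\#a\qquad\text{for all large }C.
\end{equation}
The first identity shows that $\Pi_*(X)$ is closed under sums and operations. The second shows that $\alpha_*b\mapsto(\phi\alpha)_*b$ is a well-defined homomorphism $\Phi:\Pi_*(X)\to\Pi_*(Y)$ that commutes with operations. Translates of charts are charts, so $\Phi$ is equivariant by uniqueness. The same construction for $\phi^{-1}$ provides its inverse.

We claim that the Hurewicz map
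\[\Pi_m(X)\to H_m(\wt X,\wt K)\]
is surjective, and that its kernel consists of the values of operations on elements of $\Pi_*(X)$ of degree less than $m$. This is clear for $m=n$. For $m>n$, the target is $H_m(\wt X)$. By Lemma \ref{homology} and Theorem \ref{hilton}(a), it is generated by classes $h(r_\#b)$, where $r$ is a local retraction with small image. Such an $r$ induces a chart, which proves surjectivity. If $h(a)=0$, then $\iota_\#a\in D_m(\mu)$, and \eqref{charts} expresses $a$ in the required form. This proves the claim. It follows that $\Phi$ induces isomorphisms $H_m(\wt X,\wt K)\cong H_m(\wt Y,\wt K)$.

Next, each $H_m(\wt X,\wt K)$ with $m>n$ has a free $\bbz\pi$-resolution of length one. Cover $X$ by finitely many evenly covered open sets, and let $O_k$ be the preimage of the union of the first $k$. By Lemma \ref{homology}, the sequences
\[0\to H_m(O_{k-1})\to H_m(O_k)\to H_m(O_k,O_{k-1})\to0\]
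are exact. By excision, the last term has the form $\bbz\pi\otimes M$ for an abelian group $M$, and so has such a resolution. The Horseshoe Lemma now applies. For $m=n$, \eqref{expand} exhibits $G_X$ as a summand of a module $\bbz\pi\otimes\bbz^J$. So $G_X$ has a projective resolution of length one, which can be made free by adding free modules of large rank to both terms.

Choose such resolutions $0\to R_m\to F_m\to H_m(\wt X,\wt K)\to0$ for all $m\geq n$. Form $Z_0$ by wedging onto $K$ one $m$-sphere for each basis element of each $F_m$. Define $Z_0\to X$ by the section on $K$ and by lifts in $\Pi_m(X)$ of these basis elements. Define $Z_0\to Y$ by the section for $Y$ and by the images of the same lifts under $\Phi$.

Let $\Pi^0_*\subseteq\pi_*(\wt Z_0)$ be generated under operations by the lifts of the new spheres. By the claim and induction on degree, $\Pi^0_*$ maps onto $\Pi_*(X)$. Its map to $\Pi_*(Y)$ is this surjection followed by $\Phi$. Regard each basis element of $R_m$ as a combination of $m$-spheres in $\Pi^0_m$. By the claim, we can subtract from it the value of an operation on elements of $\Pi^0_*$ of lower degree, so that the difference vanishes in $\Pi_m(X)$. It then vanishes in $\Pi_m(Y)$ as well. Attach an $(m+1)$-cell to $Z_0$ along each of these differences.

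Both maps extend over the resulting complex $Z$. The cellular chain complex of $(\wt Z,\wt K)$ is the direct sum of the complexes $R_m\to F_m$. Hence $Z\to X$ and $Z\to Y$ induce isomorphisms on $\pi_1$ and on the homology of universal covers. They are therefore weak homotopy equivalences.
\end{proof}

\section{Modules over the wild set}\label{sec5}

In this section, $X\in\mcl_n$ has non-empty wild set $W$, and $\wt W=\wild(\wt X)$.

\subsection{Independent sequences of spheres}

\begin{lemma}\label{dual}
Let $x_1,x_2,\dots\in\wt W$, and let $U_k$ be a relatively compact open neighborhood of $x_k$ that is disjoint from its non-trivial translates. There are classes $a_k\in\pi_n(\wt X)$ carried by $U_k$ and maps $w_k:\wt X\to S^n$ constant outside $U_k$, such that $w_k(ga_j)$ is $1$ for $(g,j)=(1,k)$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Suppose the first $k-1$ pairs have been chosen. Only finitely many translates of $U_1,\dots,U_{k-1}$ meet $U_k$. Evaluation on the corresponding classes $ga_j$ maps $H^n_c(U_k)$ to a finitely generated group. Choose a finitely generated subgroup $M\leq H^n_c(U_k)$ with the same image. Choose a compact neighborhood $A$ of $x_k$, with a local retraction $r:\mu\to U_k$, so small that $M$ and all translates of $w_1,\dots,w_{k-1}$ vanish on $A$.

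Some non-zero class is carried by $A$. Its image in $\pi_n(\mu)=\Hom(\cH^n(\mu),\bbz)$ is non-zero, so it is a multiple of a class $b$ with $u(b)=1$ for some $u$. The class $b$ is also supported in $\iota(A)$. Put $a_k=r_\#b$. Then $w(a_k)$ depends only on $w|_A$. By (E4), choose $w\in H^n_c(U_k)$ that agrees with $u\iota$ on $A$, so that $w(a_k)=1$. Subtracting a suitable element of $M$ gives $w_k$.
\end{proof}

\begin{lemma}\label{split}
Every marking $p:X\to K$ can be replaced by a split marking that induces the same maps on $\pi_q$ for $q<n$, and is homotopic to $p$ on each closed set of dimension less than $n$.
\end{lemma}

\begin{proof}
Since $\dim K\leq n$, there is a map $s':K\to X$ that induces isomorphisms on $\pi_q$ for $q<n$. The cokernel of $(ps')_\#$ on $\pi_n$ is the first possibly non-zero homology module of a finite free $\bbz\pi$-complex, so it is finitely generated. Hence the cokernel of $p_\#$ is generated by finitely many classes $b_1,\dots,b_t\in\pi_n(K)$.

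Deform $p$ to be constant on the closure of a small neighborhood $U$ of a wild point. By Lemma \ref{dual} and (E4), there is a map from $X$ to a wedge $V$ of $t$ $n$-spheres that is constant outside $U$ and takes certain spheres in $U$ to the generators of $\pi_n(V)$. Together with $p$, it defines a map $X\to K\vee V$. Compose this with the retraction $K\vee V\to K$ given by $b_1,\dots,b_t$. The result is surjective on $\pi_n$. The other assertions hold because $(K\vee V,K)$ is $(n-1)$-connected.
\end{proof}

\begin{definition}
A \emph{module over $\wt W$} is a $\bbz\pi$-module with a specified group of sequences that \emph{converge to $x$}, for each $x\in\wt W$. A \emph{morphism} is a module homomorphism that preserves convergence to $x$ for every $x$.

Let $J$ be countable, and let $c:J\to\wt W$ have relatively compact image. The \emph{standard module} $F(c)$ is $\bbz\pi\otimes\bbz^J$. We regard its elements as functions on $\pi\times J$, and the index $(g,j)$ as located at $gc(j)$. A sequence converges to $x$ if its supports eventually avoid any given index and are eventually located in any given neighborhood of $x$. We call $F(c)$ \emph{full} if each non-empty open subset of $W$ contains the projection of $c(j)$ for infinitely many $j$.
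\end{definition}

Submodules and finite direct sums carry the evident convergence, and $G_X$ is a module over $\wt W$. Any two full standard modules $F(c)$ and $F(c')$ are isomorphic. Indeed, a back-and-forth argument gives a bijection $j\mapsto j'$ and elements $g_j\in\pi$ with $d(c(j),g_jc'(j'))\to0$, and we send the index $(g,j)$ to $(gg_j,j')$.

\begin{lemma}\label{retracts}
For any split marking, $G_X$ is a retract of a standard module, and a full standard module is a retract of $G_X$.
\end{lemma}

\begin{proof}
Discard from a frame the indices with $e_j=0$. The remaining $B_j$ accumulate only on $\wt W$. Let $c(j)$ be a point of $\wt W$ nearest to $B_j$. The maps
\[a\mapsto\big((gv_j)(a)\big)_{g,j},\qquad (m_{g,j})\mapsto\sum_{g,j}m_{g,j}\,ge_j\]
are morphisms between $G_X$ and $F(c)$. For the first, this holds because the $B_j$ are null and each $v_j$ vanishes on small classes. For the second, it follows from Lemma \ref{sums}. Their composition on $G_X$ is the identity by \eqref{expand}.

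For the second statement, choose a full $F(c)$ and apply Lemma \ref{dual} to the points $c(j)$ and a null family of small neighborhoods. The same formulas, with $a_j,w_j$ in place of $e_j,v_j$, give morphisms whose composition on $F(c)$ is the identity.
\end{proof}

\subsection{The structure of $G_X$}

The next step is a controlled version of the vanishing of Wall's finiteness obstruction \cite{Wall}. It uses the following theorem of Quinn \cite[\S3.1]{Quinn}, which builds on work of Miller. Every finite-dimensional, locally compact, separable metric ANR $M$ has a closed embedding in a Euclidean space of high dimension with a manifold neighborhood $R$ that is the mapping cylinder of a proper map $\partial R\to M$. The Product Structure Theorem \cite[Essay I]{KS} gives $R$ a PL structure.

We also use Steenrod homology $\Hst_*$ \cite{Massey}. For a compactum $C$, there is a natural exact sequence
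\begin{equation}\label{uct}
0\to\Ext(\cH^{q+1}(C),\bbz)\to\Hst_q(C)\to\Hom(\cH^q(C),\bbz)\to0.
\end{equation}
If $(C,A)$ is a compact pair and $C\setminus A$ is the difference of a locally finite complex and a subcomplex, then $\Hst_*(C,A)$ is computed by infinite simplicial chains. For locally compact spaces, we take the direct limit over compact subsets.

\begin{lemma}\label{steenrod}
For a split marking of any space $X\in\mcl_n$, the map $\Hst_q(\wt X)\to H_q(\wt K)$ is an isomorphism for $q\neq n$, and a split surjection with kernel $G_X$ for $q=n$.
\end{lemma}

\begin{proof}
The map is split by $\wt s$, and its kernel is the image of the idempotent $1-f_{0*}$. Both groups vanish for $q>n$. For $q<n$, Lemma \ref{frames} shows that $1-f_{0*}$ vanishes on the direct limits of both outer terms of \eqref{uct}. When $q=n-1$, this uses the fact that \eqref{frame} factors $1-f_0^*$ through a free abelian group. So $1-f_{0*}$ has square zero, and hence vanishes. For $q=n$, it takes $\xi$ to $\sum\xi(gv_j)\,ge_j\in G_X$, and we have already seen that $G_X$ injects into $\Hst_n(\wt X)$.
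\end{proof}

\begin{lemma}\label{stable}
For any split marking, there are standard modules $F_1,F_2$ with $G_X\oplus F_1\cong F_2$.
\end{lemma}

\begin{proof}
Let $R$ be a mapping cylinder neighborhood of the ANR $M=X\setminus W$, with its proper retraction $R\to M$. Let $N$ be a regular neighborhood of $K$ in a Euclidean space of sufficiently high dimension. Embed $X$ in the interior of $N$ by an approximation to the marking. By general position, approximate $R\to M\subseteq N\setminus W$ by a proper PL embedding, with error less than half the distance to $W$. Then $X'=W\cup R$ is a compact subset of $N$. The retraction extends to a map $X'\to X$ that is a homotopy equivalence over every closed subset of $X$.

Triangulate $N\setminus W$ with a null family of simplices and with $R$ as a subcomplex. Let $C_*$ be the complex of infinite simplicial chains of $(\wt N\setminus\wt W,\wt R)$ whose supports are relatively compact in $\wt N$. This is a complex of finite length. Its terms are standard modules, with each simplex located at a nearest point of $\wt W$, and its boundary maps are morphisms. Its homology is $\Hst_*(\wt N,\wt X')$. By Lemma \ref{steenrod}, this is $G_X$ in degree $n+1$ and zero in all other degrees.

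Writing $\mathcal Z_q$ and $\mathcal B_q$ for cycles and boundaries, we have surjections
\begin{equation}\label{surj}
C_{q+1}\to\mathcal B_q,\qquad\mathcal Z_{n+1}\to G_X.
\end{equation}
We claim that these are morphisms, and that a sequence converging to $x\in\wt W$ in either target lifts to a sequence converging to $x$.

For a small closed ball $B$ about $x$, let $B'$ be the union of $B\cap\wt W$ and all simplices that meet $B$. The chains in $B'$ have homology $\Hst_*(B',B'\cap\wt X')$. As $B$ shrinks, the sets $B$ and $B'$ are mutually cofinal, and $B$ is contractible. So these groups form an inverse system that is pro-isomorphic to the system of reduced groups $\Hst_{*-1}(A)$, where $A$ runs over the compact neighborhoods of $x$ in $\wt X$.

We have $\Hst_q(A)=0$ for $q>n$. For $q<n$, the system is pro-trivial, because local retractions factor its bonding maps through $\mu$, to which Lemma \ref{steenrod} applies. Finally, $\Hst_n(A)$ injects into $\Hst_n(\wt X)$ by (E4). Its image contains the classes carried by $A$. If $r:\mu\to U$ is a local retraction for $A$, then each element of this image is represented by a sphere in $U$. These facts prove the claim.

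Now let $f$ be a morphism from a standard module $F(c)$ to one of the targets in \eqref{surj}. Lift the image of the $j$-th unit vector to a chain $z_j$ supported in a ball about $c(j)$, choosing the excess of the radius over the infimum of possible radii to tend to $0$. Then the radii tend to $0$. Otherwise, we could pass to a subsequence along which $c(j)$ converges and contradict the claim. Hence $(m_{g,j})\mapsto\sum m_{g,j}\,gz_j$ is a morphism, and it lifts $f$ by Specker's Theorem. Morphisms from retracts of standard modules therefore lift as well.

By Lemma \ref{retracts}, the second surjection in \eqref{surj} splits, so $\mathcal Z_{n+1}\cong\mathcal B_{n+1}\oplus G_X$. In other degrees, $\mathcal Z_q=\mathcal B_q$. Starting from $\mathcal B_0=C_0$, we see inductively that $\mathcal B_q$ is a retract of $C_q$ and that $C_{q+1}\cong\mathcal Z_{q+1}\oplus\mathcal B_q$. Adding these isomorphisms gives
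\[G_X\oplus\bigoplus_{q-n\text{ even}}C_q\ \cong\ G_X\oplus\bigoplus_q\mathcal B_q\ \cong\bigoplus_{q-n\text{ odd}}C_q.\qedhere\]
\end{proof}

\begin{theorem}\label{free}
For any split marking, $G_X$ is isomorphic, as a module over $\wt W$, to a full standard module.
\end{theorem}

\begin{proof}
We use Pe{\l}czy\'nski's decomposition method \cite{Pel}. Let $F$ be full. Its direct sum with any standard module is full, and hence is isomorphic to $F$. By Lemma \ref{retracts}, $G_X\cong G'\oplus F$ for some $G'$. Lemma \ref{stable} now gives
\[G_X\cong G'\oplus F\oplus F_1\oplus F\cong G_X\oplus F_1\oplus F\cong F_2\oplus F\cong F.\qedhere\]
\end{proof}

\section{The classification theorems}\label{sec6}

\subsection{Recovering the wild set from Whitehead products}

For $Y\in\mcl_n$ and $b\in\pi_n(\wt Y)$, let $\supp b$ be the set of points $y$ such that, for every open neighborhood $U$ of $y$, some $v\in H^n_c(U)$ has $v(b)\neq0$. This is a closed subset of every closed carrier of $b$. Since $\dim\wt Y\leq n$, the group $H^n_c$ of a union of open sets is generated by the groups $H^n_c$ of those sets. So $u(b)$ depends only on the restriction of $u$ to $\supp b$. Lemma \ref{homology} and Theorem \ref{hilton}(d) then give the following.
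\begin{enumerate}
\item $\supp b$ depends only on $h(b)$, and is empty exactly when $h(b)=0$.
\item If the sets $\supp b_k$ converge to $y$, there are classes $b_k'\to y$ with $h(b'_k)=h(b_k)$. For large $k$, take $b_k'=r_\#\iota_\#b_k$ with smaller and smaller local retractions $r$.
\item If $b_k\to y$, then for large $k$ we have $h(b_k)=0$ only if $b_k=0$. This holds because $b_k=r_\#\iota_\#b_k$.
\end{enumerate}

\begin{proposition}\label{recover}
An equivalence between the weak homotopy types of $X,Y\in\mcl_n$ induces an equivariant homeomorphism $\wild(\wt X)\to\wild(\wt Y)$. If the equivalence is a map $f$, this homeomorphism is the restriction of $\wt f$.
\end{proposition}

\begin{proof}
Let $\phi:\pi_*(\wt X)\to\pi_*(\wt Y)$ be the induced isomorphism. It preserves Whitehead products and the kernel of $h$. Given a wild point $x$, take classes $a_k\to x$ with $h(a_k)\neq0$, and put $b_k=\phi(a_k)$. We claim that the non-empty sets $\supp b_k$ converge to a point. If not, there are open sets $U,U'$ with disjoint closures, each of which meets infinitely many of them.

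Represent the $a_k$ by based maps converging to $x$. Infinite sums of multiples of these maps, or of their Whitehead products, define homomorphisms on $\bbz^\bbn$ \cite{EK,Br1}. By Specker's Theorem, each $v\in H^n_c(\wt Y)$ therefore vanishes on almost all $b_k$. After passing to a subsequence, we can choose maps $v_k,w_k:\wt Y\to S^n$, constant outside $U$ and $U'$ respectively, such that
\begin{gather*}
v_k(b_{2k-1})\neq0,\qquad v_k(b_t)=0\ \text{ for }t>2k-1,\\
w_k(b_{2k})\neq0,\qquad w_k(b_t)=0\ \text{ for }t>2k.
\end{gather*}
The maps $v_k$ and $w_j$ combine to a map $\wt Y\to S^n\vee S^n$. For $z\in\pi_{2n-1}(\wt Y)$, let $\lambda_{kj}(z)$ be the coefficient of the Whitehead product of the two spheres in the image of $z$. Then
\[\lambda_{kj}([b,b'])=v_k(b)w_j(b')+(-1)^nv_k(b')w_j(b).\]

Put $z=\phi\big(\sum_tm_t[a_{2t-1},a_{2t}]\big)$ for integers $m_t$. By Specker's Theorem,
\[\lambda_{kj}(z)=\sum_{t\leq\min(k,j)}m_t\,\lambda_{kj}([b_{2t-1},b_{2t}]).\]
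Within the leading $k\times k$ block of this matrix, $m_k$ occurs only in the last diagonal entry, where its coefficient is non-zero. We can thus choose the $m_k$ successively so that all leading minors are non-zero.

However, the matrix $(\lambda_{kj}(z))$ has finite rank for every $z$. Represent $z$ by a map, and enclose the preimages of $\overline U$ and $\overline{U'}$ in the interiors of disjoint compact polyhedra $Q,Q'\subseteq S^{2n-1}$. Up to a fixed sign, $\lambda_{kj}(z)$ is the linking number of regular preimages for smooth approximations of $v_kz$ and $w_jz$. These lie in $Q$ and $Q'$. So the matrix factors through the linking pairing of the finitely generated groups $H_{n-1}(Q)$ and $H_{n-1}(Q')$. This contradiction proves the claim.

Interleaving two sequences shows that the limit $\tau(x)$ depends only on $x$. It is a wild point by (2). By (1) and (2), the same construction for $\phi^{-1}$ is inverse to $\tau$. If $x_k\to x$ in $\wild(\wt X)$, choose $a_k$ carried within $1/k$ of $x_k$, with $\supp\phi(a_k)$ non-empty and within $1/k$ of $\tau(x_k)$. Then $a_k\to x$, so $\tau(x_k)\to\tau(x)$. Thus $\tau$ is continuous, and so is its inverse. Equivariance and the last statement follow from the construction.
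\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity follows from Lemma \ref{markings} and Proposition \ref{recover}. For sufficiency, Lemma \ref{split} allows us to assume that both markings are split. Identify $\wild(\wt X)$ with $\wild(\wt Y)$ by the given homeomorphism. By Theorem \ref{free}, $G_X$ and $G_Y$ are isomorphic modules over this space. A sequence of classes converging to a point that is not wild is eventually zero, so the isomorphism and its inverse are spatial. Theorem \ref{compare} completes the proof.
\end{proof}

\begin{remark}\label{realize}
Let $X_0\in\mcl_n$. Attach $n$-spheres to $X_0$, each at one point, so that they form a null family, as in \cite{BrM}. A map of a sphere of dimension less than $n$ can be pushed off the attached spheres by homotopies within them, and small maps can be pushed off by small homotopies. So the resulting space lies in $\mcl_n$, and its retraction to $X_0$ is an isomorphism on $\pi_q$ for $q<n$.

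Now let $W$ be a non-empty compactum and $K$ a connected finite complex, both of dimension at most $n$. Approximate a given map $W\to K$ by an embedding in a high-dimensional regular neighborhood $N$ of $K$. Triangulate $N\setminus W$ with a null family of simplices, and let $X_0$ be the union of $W$ and the $n$-skeleton. Pushing maps off the higher simplices shows that $X_0\in\mcl_n$ and that $X_0\to N\to K$ is a marking. Attach a null family of $n$-spheres at points of $W$, with infinitely many in each non-empty open subset of $W$. The result is a marked space with wild set $W$ that realizes the given map up to homotopy.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
For (2), take $K$ to be a point. For (1), take $K$ to be a finite presentation complex for $\pi$. By Lemma \ref{markings}, every isomorphism $\pi_1(X)\cong\pi$ is induced by a marking $X\to K$. Since $K\to K(\pi,1)$ is $2$-connected, every principal $\pi$-bundle over a compactum of dimension at most $2$ is pulled back from $\wt K$. In both cases, apply Theorem \ref{main} and Remark \ref{realize}.
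\end{proof}

\subsection{Classification up to homotopy equivalence}

\begin{lemma}\label{criterion}
Let $f:E\to X$ be a map between members of $\mcl_n$ that induces isomorphisms on $\pi_q$ for $q\leq n$ and a homeomorphism between non-empty wild sets. Suppose that $\wt f_\#^{-1}(b_k)\to x$ whenever $x\in\wild(\wt E)$ and $b_k\to\wt f(x)$ in $\pi_n(\wt X)$. Then $f$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $W=\wild(X)$. It suffices to construct a right homotopy inverse rel $W$ that extends the inverse homeomorphism of wild sets. Such a map satisfies the same hypotheses, and so has a right homotopy inverse of its own. With $\kappa$ and $\lambda$ as in (E2), we seek $f':W\cup P\to E$ with $ff'\simeq\lambda$ rel $W$.

By (E1), there are a subcomplex $P'$ containing all but finitely many simplices, an extension $f'$ of the inverse homeomorphism over $W\cup P'$, and a homotopy rel $W$ from $ff'$ to $\lambda$ over $W$ and the $(n-1)$-skeleton of $P'$. The difference spheres of the $n$-simplices $\sigma$ form a null family. Base each at the image under $ff'$ of the barycenter of $\sigma$. Their preimages under $f_\#$ also have a null family of based representatives. Otherwise, we could pass to a sequence of simplices converging to a point of $W$, lift to the universal covers, and contradict the hypothesis.

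Use these representatives to modify $f'$ inside the simplices so as to cancel the difference spheres. This preserves continuity. The new difference spheres are inessential and null, so they bound a null family of balls by local retractions. Hence the homotopy extends over $W\cup P'$. Only finitely many cells remain, all of dimension at most $n$. Since $f$ is $n$-connected, both $f'$ and the homotopy extend over them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $f:X\to Y$ is a homotopy equivalence, choose any marking $p'$, put $p=p'f$, and apply Proposition \ref{recover}.

Conversely, identify both wild sets with $W$ by means of $\tau$. By Lemma \ref{split}, we may assume that the markings are split. Write $W$ as the limit of an inverse sequence $P_1\leftarrow P_2\leftarrow\cdots$ of finite polyhedra of dimension less than $n$. After discarding initial terms, $p|_W$ factors up to homotopy through a map $P_1\to K$. Let $K^+$ be the mapping telescope of $K\leftarrow P_1\leftarrow P_2\leftarrow\cdots$, compactified by $W$. This is a compact ANR of dimension at most $n$ that deformation retracts to $K$.

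By (E1), the inclusion $W\to X$ extends over the part of the telescope beyond some $P_i$. For large $i$, the composition $P_i\to X\to K$ is homotopic to the bonding map. Discard the earlier polyhedra, using an index $i$ that also works for $Y$. Since $p$ is $n$-connected and $\dim P_i<n$, the map extends to $K^+\to X$ with the section $s$ on $K$. We obtain $K^+\to Y$ in the same way. The lifts of these maps identify the preimage $\wt W$ of $W$ in the universal cover of $K^+$ with $\wild(\wt X)$ and $\wild(\wt Y)$.

Choose a full standard module $F(c)$ over $\wt W$. Form $E\in\mcl_n$ by attaching a null family of $n$-spheres to $K^+$ at the projections of the points $c(j)$. Then $\wild(E)=W$, and $E\to K$ is a split marking. The group $H^n_c(\wt E)$ is the direct sum of $H^n_c(\wt K)$ and one copy of $\bbz$ for each lifted sphere. So, by Lemma \ref{sums}, the degrees on these spheres identify $G_E$ with $F(c)$ as a module over $\wt W$.

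By Theorem \ref{free}, there is an isomorphism $\phi:F(c)\to G_X$ of modules over $\wt W$. By compactness, the images of the unit vectors have a null family of representatives based at the points $c(j)$. Use them to extend $K^+\to X$ to a map $E\to X$. By Specker's Theorem, it induces $\phi$ on $G_E$. It therefore satisfies the hypotheses of Lemma \ref{criterion}, and $E\simeq X$. The same argument gives $E\simeq Y$.
\end{proof}

\begin{remark}
We have not classified spaces with $n$-dimensional wild set up to homotopy equivalence. Example \ref{examples} shows that such a classification needs a further invariant. By Theorem \ref{main}, that invariant cannot be read from the weak homotopy type.
\end{remark}

\end{document}
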